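\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\czf}{\mathsf{CZF}}
\newcommand{\izf}{\mathsf{IZF}}
\newcommand{\ipr}{\mathsf{IPR}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\vp}{\varphi}
\newcommand{\mb}{\mathbf}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\ent}{\vartriangleright}
\newcommand{\ev}{\rightsquigarrow}
\newcommand{\fo}{\Vdash}
\newcommand{\big@}{}
\newcommand{\AL}{\forall^\infty}
\newcommand{\rr}[1]{\mathrel{\mathbf{r}_{#1}}}
\newcommand{\biimp}{\leftrightarrow}
\DeclareMathOperator{\dom}{dom}

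\title[Independence of premise in constructive set theory]{The unrestricted independence of premise rule in constructive set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 03F03; Secondary: 03E70, 03F50, 03F65}

\begin{abstract}
We prove that $\czf$ (Constructive Zermelo-Fraenkel set theory) is closed under the independence of premise rule, for arbitrary negated premises, arbitrary parameters and unbounded existential quantifiers. Frittaion, Nemoto and Rathjen proved the rule for witnesses of finite type and asked about the general case. Uftring recently answered their question in the presence of Full Separation. Our proof goes through a substitute for the existence property, which $\czf$ lacks: every existential theorem is witnessed by choosing, finitely many times in succession, a sufficiently large subset of a definable class. The main tool is a nondeterministic realizability with truth. It yields a definable quantifier over large sets which provably commutes with both bounded quantifiers.
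\end{abstract}

\maketitle

\section{Introduction}

A negated hypothesis carries no computational information, so one expects that a constructive proof cannot need it in order to produce a witness. The \emph{independence of premise rule} makes this expectation precise for a theory $T$:
\[ \tag{$\ipr$} \text{if } T\vdash\neg\psi\to\exists y\,\vp(y),\quad\text{then } T\vdash\exists y\,(\neg\psi\to\vp(y)), \]
where $y$ is not free in $\psi$. Heyting arithmetic and its finite type extension are closed under this rule (see \cite{T73}). For set theories with Collection, Frittaion, Nemoto and Rathjen, continuing \cite{NR19}, obtained the following as part of their main theorem.

\begin{theorem}[\cite{FNR}]\label{fnr}
Let $T$ be $\czf$ or $\izf$ and let $F_\sigma$ be the set of objects of finite type $\sigma$. If $T\vdash\forall x\,(\neg\psi(x)\to\exists y\in F_\sigma\,\vp(x,y))$, then $T\vdash\exists y\,\forall x\,(\neg\psi(x)\to y\in F_\sigma\land\vp(x,y))$.
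\end{theorem}

They asked whether $\czf$, or some other familiar set theory, admits $\ipr$ with no bound on $y$. Uftring has recently given an answer for theories with Full Separation.

\begin{theorem}[\cite{U26}]\label{uft}
$\izf$ and $\czf+(\text{Full Separation})$ are closed under $\ipr$.
\end{theorem}

Admissibility does not pass to subtheories, and to our knowledge the case of $\czf$ itself has remained open. We settle it here. For a formula $K(v)$, possibly with parameters, write $z\subseteq K$ for $\forall v\in z\,K(v)$, and let
\[ \AL z\subseteq K\ \theta(z)\quad:\equiv\quad\exists y\,\bigl(y\subseteq K\land\forall z\,(y\subseteq z\land z\subseteq K\to\theta(z))\bigr). \]
This says that $\theta$ holds of all sufficiently large subsets of the class $K$.

\begin{theorem}[see Theorems \ref{premise}, \ref{witness} and \ref{unif}]\label{main}
The following hold for all formulas, which may contain further free variables.
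\begin{itemize}
\item[(i)] If $\czf\vdash\neg\psi\to\exists y\,\vp(y)$, then $\czf\vdash\exists y\,(\neg\psi\to\vp(y))$.
\item[(ii)] If $\czf\vdash\neg\psi\to\exists y\,\vp(y)$, then there are formulas $K_i(v,z_1,\dots,z_{i-1})$, $1\le i\le n$, such that
\[ \czf\vdash\neg\psi\to\AL z_1\subseteq K_1\cdots\AL z_n\subseteq K_n\ \vp(z_n). \]
\item[(iii)] If $\czf\vdash\exists b\,(\delta(b)\land\forall x\,\exists y\in b\,\vp(x,y))$, then $\czf\vdash\exists b\,(\delta(b)\land\exists y\in b\,\forall x\,\vp(x,y))$.
\end{itemize}
\end{theorem}

Once $y$ is unbounded it must be allowed to depend on the parameters, as the formula $y=x$ shows. Since negations are closed under conjunction, (i) carries over to every extension of $\czf$ by negated sentences.

Part (ii) is of interest even without the premise. Existential theorems of $\czf$ have definable witnesses when the quantifier has finite type \cite{FNR}, but Swan \cite{S14} showed that in general there need not even be a definable inhabited set of witnesses. By (ii), the only choices one has to make are choices of large enough subsets of definable classes. Part (iii) extends the uniformity rule of \cite{FNR} from the sets $F_\sigma$ to all sets. It fails for $\izf$: take $b=\mathcal P(1)$ and let $\vp$ be $y=x\cap1$.

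Theorem \ref{fnr} also holds in the presence of certain choice principles and large set axioms. We do not treat such extensions, nor the other question of \cite{FNR}, in which $y$ is required to have type $\sigma$ whether or not $\neg\psi$ holds.

\subsection{Realizability and large subsets}
The main obstacle is Subset Collection. It provides a set $C$ of total relations such that each total relation includes a member of $C$. A proof may go on to define a relation $r$ from $C$, use $\neg\psi$ to show that $r$ is total, and return $C$ together with some $c\in C$ such that $c\subseteq r$. Without $\neg\psi$ we cannot select $c$ from $C$. We could add a suitable $c$ to $C$, but that changes $r$.

We remove this circle by finding $c$ \emph{before} $C$. Sections \ref{comp}--\ref{quant} define in $\czf$ a strong form $\Q$ of ``for all sufficiently large subsets'' which commutes with bounded existential quantifiers. So if $r$ is total for $\Q$-all $C$, then the class of pairs that lie in $r$ for $\Q$-all $C$ is itself total. Section \ref{const} uses $\Q$ to interpret a theory with constants for large subsets, and Section \ref{terms} shows that these constants witness existential theorems. This gives (ii). In Section \ref{rules} we deduce (i), using the fact that large subsets can be merged by taking unions.

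\subsection{Comparison with earlier methods}
The Friedman--Dragalin translation, which underlies \cite{U26}, inserts a fixed formula into all atomic formulas. If that formula is unbounded, then instances of Bounded Separation become unbounded, and so the translation does not directly apply to $\czf$.

Several of our ingredients are adapted from earlier work. The names of Section \ref{real} follow Rathjen's realizability with truth \cite{R05}, and enlarging the realizers until given sets have faithful names is the strategy of \cite{FNR}. The combination of oracles, realizability and forcing goes back to Goodman \cite{G78}. Our conditions are infinitary hereditary Harrop formulas, with the proof rules of \cite{MNPS}. Intensional membership comes from Friedman \cite{F73}. Section \ref{terms} combines the Friedman--Myhill slash \cite{M73} with the reading of sets as recursive trees \cite{A78,B85}. The last step uses a translation along a nucleus \cite{A01} and, as in \cite{R12}, sets of witnesses. The axiom corresponding to rule (iii) is known from realizability models (see \cite{BM}). The new elements are the quantifier $\Q$, the realizability that supports it, and its use to interpret constants whose definitions refer to later constants.

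\section{Constructive set theory}\label{set}

$\czf$ is the theory in intuitionistic logic with equality whose axioms are Extensionality, Pairing, Union, Infinity, Set Induction, Bounded Separation, Strong Collection and Subset Collection. Strong Collection is the scheme
\[ \forall u\in x\,\exists y\,\theta\to\exists z\,(\forall u\in x\,\exists y\in z\,\theta\land\forall y\in z\,\exists u\in x\,\theta). \]
We use two facts from \cite{AR}. First, over the other axioms Subset Collection is equivalent to Fullness: for all $a,b$ there is a set of total relations from $a$ to $b$ such that every total relation from $a$ to $b$ includes one of them. Second, $\czf$ admits class inductive definitions: for each class $\Phi$ of pairs there is a least class $I$ such that $a\in I$ whenever $\pair{X,a}\in\Phi$ and $X\subseteq I$.

It is convenient to have an axiomatization without Separation and without equality axioms. The language $\mathcal L_0$ has binary predicates $\eps$ and $=$. Its bounded quantifiers $\forall u\in x$ and $\exists u\in x$ are primitive, with the natural deduction rules appropriate to $\forall u\,(u\eps x\to\cdots)$ and $\exists u\,(u\eps x\land\cdots)$. Negation is defined from $\bot$.

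\begin{notation}
A formula of set theory is regarded as an $\mathcal L_0$-formula by reading the atomic formula $u\in x$ as $\exists v\in x\,(u=v)$. Conversely, when an $\mathcal L_0$-formula is asserted in $\czf$, the symbol $\eps$ is read as $\in$. Put
\begin{align*}
\Hit(c,a)&:\equiv\forall u\in a\,\exists v\in u\,(v\eps c),\\
\Rf(C,a)&:\equiv\forall c\in C\,\Hit(c,a)\land\forall r\,\bigl(\Hit(r,a)\to\exists c\in C\,\forall v\in c\,(v\eps r)\bigr).
\end{align*}
A formula is \emph{positive bounded} if it is built from atomic formulas and $\bot$ by $\land$, $\lor$ and bounded quantifiers. Let $\mathrm{Inf}(w)$ be the evident positive bounded formula which says that $w$ contains an empty set, that it contains a successor of each of its elements, and that each of its elements is empty or a successor of an element of $w$.
\end{notation}

\begin{definition}
$\czf_0$ is the $\mathcal L_0$-theory, in intuitionistic logic \emph{without} equality, whose axioms are the universal closures of Set Induction, Strong Collection and
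\begin{align*}
\text{(Eq)}\quad&x=y\biimp\forall u\in x\,\exists v\in y\,(u=v)\land\forall v\in y\,\exists u\in x\,(u=v),\\
\text{(Un)}\quad&\exists z\,\bigl(\forall u\in x\,\forall v\in u\,(v\eps z)\land\forall v\in z\,\exists u\in x\,(v\eps u)\bigr),\\
\text{(Inf)}\quad&\exists w\,\mathrm{Inf}(w),\\
\text{(Ref)}\quad&\exists C\,\Rf(C,a).
\end{align*}
\end{definition}

(Ref) is a variant of the refinement forms of Fullness studied in \cite{CIS,HIKN}.

\begin{lemma}\label{axioms}
$\czf$ proves the axioms of $\czf_0$, and $\czf_0$ proves all theorems of $\czf$.
\end{lemma}
\begin{proof}
For the first claim only (Ref) needs comment. Apply Subset Collection to $a$, $\bigcup a$ and the formula $v\in u\land v\in r$ with parameter $r$, and keep those $c$ for which $\Hit(c,a)$.

Now argue in $\czf_0$. By (Eq) and Set Induction, $=$ is an equivalence relation. By (Eq) and induction on formulas, every formula of set theory respects $=$, and so bounded quantifiers have their usual meaning in such formulas. This gives the logic of equality, Extensionality, Union, Infinity and the two schemes. We also get (Ref) with $\in$ in place of $\eps$. Indeed, if $\forall u\in a\,\exists v\in u\,(v\in r)$, then Strong Collection for $v\eps u\land v\in r$ gives $r'\subseteq r$ with $\Hit(r',a)$. From here on we use only the language of set theory. Strong Collection gives Replacement, and Pairing follows by applying it to the set $2$.

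Call $p\subseteq1$ the \emph{truth value} of $\theta$ if $0\in p\biimp\theta$. Suppose that $\theta(u)$ has a truth value $p_u$ for each $u\in x$, and let $a=\{p_u\mid u\in x\}$. Then $\bigcup a$ is the truth value of $\exists u\in x\,\theta$. If $\Rf(C,a)$, then $\{0\mid c\in C\}$ is the truth value of $\forall u\in x\,\theta$. If $\theta$ has truth value $p$, then $\theta\land\theta'$ and $\theta\to\theta'$ are equivalent to $\exists i\in p\,\theta'$ and $\forall i\in p\,\theta'$. Disjunction corresponds to union. By (Eq) and Set Induction, $x=y$ has a truth value, and therefore so does every bounded formula. Bounded Separation follows, because $\{u\in x\mid\theta(u)\}=\bigcup_{u\in x}\{u\mid i\in p_u\}$. Finally, (Ref) for $\{\{u\}\times b\mid u\in a\}$ gives Fullness.
\end{proof}

\section{Nondeterministic computation}\label{comp}

Sections \ref{comp}--\ref{quant} are carried out in $\czf$.

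\subsection{Rules and conditions}
Each of the \emph{codes}
\[ \mb k,\ \mb k_a,\ \mb s,\ \mb s_a,\ \mb s_{a,b},\ \mb p,\ \mb p_a,\ \pi_0,\ \pi_1,\ \mb{rec},\ \mb{rec}_a,\ \mb{tab}_\tau,\ \mb{fil}_{a,k},\ \mb{pick}_{a,C} \]
is the ordered pair of its own numerical tag and the tuple of its parameters, which are arbitrary sets. An \emph{atom} is a triple of sets, written $e\cdot a\ev v$ and read ``$v$ is a possible value of $e$ at $a$''.

\begin{definition}\label{crules}
The \emph{computation rules} are the following.
\begin{enumerate}
\item With no premises: $\mb k\cdot a\ev\mb k_a$, \ $\mb k_a\cdot b\ev a$, \ $\mb s\cdot a\ev\mb s_a$, \ $\mb s_a\cdot b\ev\mb s_{a,b}$, \ $\mb p\cdot a\ev\mb p_a$, \ $\mb p_a\cdot b\ev\pair{a,b}$, \ $\pi_i\cdot\pair{a_0,a_1}\ev a_i$, \ $\mb{rec}\cdot a\ev\mb{rec}_a$.
\item With no premises: $\mb{tab}_\tau\cdot a\ev v$, if $\pair{a,v}\in\tau$.
\item From $a\cdot c\ev a'$, $b\cdot c\ev b'$ and $a'\cdot b'\ev v$ infer $\mb s_{a,b}\cdot c\ev v$.
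\item From $a\cdot\mb{rec}_a\ev a'$ and $a'\cdot b\ev v$ infer $\mb{rec}_a\cdot b\ev v$.
\item From $k\cdot u\ev\pair{v,l}$, where $u\in a$, infer $\mb{fil}_{a,k}\cdot v\ev l$.
\item Let $c\in C$, and let $X$ be a set of atoms $k\cdot u\ev\pair{v,l}$ with $u\in a$, containing at least one such atom for each $v\in c$. From $X$ infer $\mb{pick}_{a,C}\cdot k\ev\pair{c,\mb{fil}_{a,k}}$.
\end{enumerate}
\end{definition}

Rule (6) is infinitary, and we cannot separate the derivable atoms from a given set of atoms. We therefore work under formal assumptions about derivability.

\begin{definition}
\emph{Conditions} are defined inductively: a condition is a set of pairs $\pair{\Delta,\alpha}$, where $\Delta$ is a condition and $\alpha$ an atom. The relation $\Gamma\ent\alpha$ between conditions and atoms is inductively generated by the following clauses, in which $\Gamma\ent\Delta$ abbreviates $\forall\pair{\Delta',\beta}\in\Delta\,(\Gamma\cup\Delta'\ent\beta)$:
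\begin{itemize}
\item if a computation rule has conclusion $\alpha$, and $\Gamma\ent\beta$ for all its premises $\beta$, then $\Gamma\ent\alpha$;
\item if $\pair{\Delta,\alpha}\in\Gamma$ and $\Gamma\ent\Delta$, then $\Gamma\ent\alpha$.
\end{itemize}
An atom $\alpha$ is \emph{derivable} if $\emptyset\ent\alpha$. Put $(\Delta\Rightarrow\Sigma)=\{\pair{\Delta\cup\Sigma',\beta}\mid\pair{\Sigma',\beta}\in\Sigma\}$.
\end{definition}

\begin{lemma}\label{cut}
The relation $\ent$ is preserved by enlarging its left side. Moreover:
\begin{itemize}
\item[(i)] $\Gamma\ent\Gamma$;
\item[(ii)] if $\Gamma\ent\Delta$ and $\Gamma\cup\Delta\ent\alpha$, then $\Gamma\ent\alpha$; hence $\ent$ is transitive;
\item[(iii)] $\Gamma\ent(\Delta\Rightarrow\Sigma)$ iff $\Gamma\cup\Delta\ent\Sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
The first claim is an induction on $\ent$, and (iii) is immediate. For (i) use induction on $\Gamma$: if $\pair{\Delta,\alpha}\in\Gamma$, then $\Gamma\cup\Delta\ent\Delta$, and so $\Gamma\cup\Delta\ent\alpha$.

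For (ii) use induction on $\Delta$, with a side induction on the generation of $\Gamma\cup\Delta\ent\alpha$, for all $\Gamma$ at once. The case of a computation rule is clear. Otherwise $\pair{\Delta',\alpha}\in\Gamma\cup\Delta$ and $\Gamma\cup\Delta\ent\Delta'$. The side hypothesis, applied to $\Gamma\cup\Delta''$ for each $\pair{\Delta'',\beta}\in\Delta'$, gives $\Gamma\ent\Delta'$. If $\pair{\Delta',\alpha}\in\Gamma$, we are done. If $\pair{\Delta',\alpha}\in\Delta$, then $\Gamma\cup\Delta'\ent\alpha$ because $\Gamma\ent\Delta$, and the main hypothesis applies to $\Delta'$.
\end{proof}

\subsection{Frames}

\begin{definition}
A set $R$ of derivable atoms is \emph{supported} if each of its elements is the conclusion of a computation rule whose premises all lie in $R$. A \emph{frame} is a pair $(A,R)$, where $A\supseteq\omega$ is a transitive set closed under pairing and $R\subseteq A$ is supported. Frames are ordered by componentwise inclusion. A statement holds \emph{eventually} if it holds in all frames above some frame.
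\end{definition}

\begin{lemma}\label{frames}
For every set $x$ and every set $X$ of derivable atoms there is a frame $(A,R)$ with $x\in A$ and $X\subseteq R$. In particular, every set of frames has an upper bound.
\end{lemma}
\begin{proof}
Unions of supported sets are supported. Since $\emptyset\ent\alpha$ can only be obtained by a computation rule, induction on $\ent$ and Strong Collection show that each derivable atom lies in a supported set. Another use of Strong Collection gives $R$. Let $A$ be the closure under pairing of the transitive closure of $\{x,R,\omega\}$.
\end{proof}

Fix a frame $(A,R)$. \emph{Application terms} are built from variables and elements of $A$ by application, which associates to the left. Within terms, $\pair{t,t'}$ stands for $\mb ptt'$.

\begin{definition}
For a closed term $t$ and a class $X$ we define $t\searrow_\Gamma X$ by recursion on $t$ in the metatheory. For $a\in A$, $a\searrow_\Gamma X$ means $a\in X$. Further, $tt'\searrow_\Gamma X$ means $t\searrow_\Gamma\{e\mid t'\searrow_\Gamma\{a\mid\Psi(e,a)\}\}$, where $\Psi(e,a)$ is
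\[ \exists v\in A\,\bigl(\Gamma\ent(e\cdot a\ev v)\land v\in X\bigr)\ \land\ \forall v\in A\,\bigl((e\cdot a\ev v)\in R\to v\in X\bigr). \]
\end{definition}

Thus some value derivable from $\Gamma$ lies in $X$, and so does every value recorded in $R$. The relation is monotone in $X$, it persists from $\Gamma$ to any $\Gamma'\ent\Gamma$, and it implies that $X\cap A$ is inhabited.

\begin{lemma}[abstraction]\label{abs}
The following hold for every $\Gamma$.
\begin{itemize}
\item[(i)] $ea\searrow_\Gamma\{v\}$ for each atom $e\cdot a\ev v$ of Definition \ref{crules}(1), and $\mb{tab}_\tau a\searrow_\Gamma\{v\mid\pair{a,v}\in\tau\}$ for $a\in\dom\tau$.
\item[(ii)] If $ac(bc)\searrow_\Gamma X$, then $\mb s_{a,b}c\searrow_\Gamma X$. If $a\,\mb{rec}_a\,b\searrow_\Gamma X$, then $\mb{rec}_ab\searrow_\Gamma X$.
\item[(iii)] For each term $t(\vec x,y)$ there is a term $\lambda y.t$ in the variables $\vec x$ with the following property. For $\vec a\in A$ there is a code $d\in A$, built from $\vec a$ and the constants of $t$ independently of $\Gamma$ and the frame, such that $(\lambda y.t)(\vec a)\searrow_\Gamma\{d\}$, and $t(\vec a,b)\searrow_\Gamma X$ implies $db\searrow_\Gamma X$.
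\end{itemize}
\end{lemma}
\begin{proof}
In (i) and (ii), the existential half of $\Psi$ follows by applying the relevant rule. The universal half follows because $R$ is supported and the tag of a code determines which rule can apply to it. For (iii) put $\lambda y.y=\mb s\mb k\mb k$, put $\lambda y.t=\mb kt$ if $t$ is a constant or another variable, and put $\lambda y.tt'=\mb s(\lambda y.t)(\lambda y.t')$. Then use (i) and (ii).
\end{proof}

We also write $\lambda y.t(\vec a,y)$ for the code $d$, and $\mb{id}$ for $\lambda y.y$.

\section{Realizability with truth}\label{real}

\subsection{Defining realizability}

\begin{definition}
The \emph{names} over $A$ are defined inductively. A name is a pair $x=\pair{x^\circ,x^*}$, where $x^\circ$ is any set and $x^*$ is a set of triples $\pair{\Delta,m,u}$ such that $\Delta$ is a condition, $m\in A$, $u$ is a name and $u^\circ\in x^\circ$. For $x\in A$, the \emph{canonical name} of $x$ is
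\[ \dot x=\pair{x,\{\pair{\emptyset,u,\dot u}\mid u\in x\}}. \]
\end{definition}

Note that $\dot x$ does not depend on $A$, and that $\pair{x,\emptyset}$ is a name for every set $x$.

Our truth component is a formula $\theta^\sharp$ which says that $\theta$ is true \emph{and} eventually realized on canonical names. This allows information to pass from one frame to another.

\begin{definition}\label{defreal}
By recursion on the $\mathcal L_0$-formula $\theta$ we define relations $e\fo^-_\Gamma\theta(\vec x)$ and $e\fo_\Gamma\theta(\vec x)$, for a frame $(A,R)$, a condition $\Gamma$, $e\in A$ and names $\vec x$. Simultaneously we define a formula $\theta^\sharp$ of set theory with the same free variables as $\theta$. Put
\begin{align*}
\theta^\sharp(x_1,\dots,x_n)&\quad\text{iff}\quad\theta(x_1,\dots,x_n)\land\exists e\,\bigl(\text{eventually }e\fo^-_\emptyset\theta(\dot x_1,\dots,\dot x_n)\bigr),\\
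e\fo_\Gamma\theta(x_1,\dots,x_n)&\quad\text{iff}\quad\theta^\sharp(x_1^\circ,\dots,x_n^\circ)\land e\fo^-_\Gamma\theta(x_1,\dots,x_n).
\end{align*}
The first conjunct in the second line is the \emph{truth conjunct}. For a term $t$, write $t\fo_\Gamma\theta$ for $t\searrow_\Gamma\{e\mid e\fo_\Gamma\theta\}$. The relation $e\fo^-_\Gamma\bot$ never holds, and
\begin{align*}
e&\fo^-_\Gamma u\eps x&&\text{iff}&&\pair{\Delta,e,u}\in x^*\text{ for some $\Delta$ with }\Gamma\ent\Delta,\\
e&\fo^-_\Gamma\theta_0\land\theta_1&&\text{iff}&&e=\pair{e_0,e_1}\text{ with }e_0\fo_\Gamma\theta_0\text{ and }e_1\fo_\Gamma\theta_1,\\
e&\fo^-_\Gamma\theta_0\lor\theta_1&&\text{iff}&&e=\pair{i,e'}\text{ with }i\in2\text{ and }e'\fo_\Gamma\theta_i,\\
e&\fo^-_\Gamma\theta\to\theta'&&\text{iff}&&ea\fo_{\Gamma'}\theta'\text{ whenever }\Gamma'\ent\Gamma\text{ and }a\fo_{\Gamma'}\theta,\\
e&\fo^-_\Gamma\forall u\in x\,\theta&&\text{iff}&&em\fo_{\Gamma\cup\Delta}\theta(u)\text{ for all }\pair{\Delta,m,u}\in x^*,\\
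e&\fo^-_\Gamma\exists u\in x\,\theta&&\text{iff}&&e=\pair{m,e'}\text{ with }m\fo_\Gamma u\eps x\text{ and }e'\fo_\Gamma\theta(u)\text{ for some }u,\\
e&\fo^-_\Gamma\forall x\,\theta&&\text{iff}&&e0\fo_\Gamma\theta(x)\text{ for all names }x,\\
e&\fo^-_\Gamma\exists x\,\theta&&\text{iff}&&e\fo_\Gamma\theta(x)\text{ for some name }x.
\end{align*}
Finally, $e\fo^-_\Gamma x=y$ iff $x^\circ=y^\circ$ and $e$ satisfies the above clauses for the right side of (Eq), read with $\fo^-$ in place of $\fo$ throughout.
\end{definition}

In the last clause the relation being defined occurs strictly positively, and the universal quantifiers preceding it range over sets. It is therefore given by a class inductive definition, and the stated equivalence holds by Strong Collection. By Lemma \ref{cut} and induction, both relations persist from $\Gamma$ to any $\Gamma'\ent\Gamma$. We omit the subscript $\emptyset$.

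Let $g=\mb{rec}_b$, where $b=\lambda h.\lambda m.\pair{m,\pair{h,h}}$, and let $\rho=\pair{g,g}$. Then $gm\searrow_\Gamma\{\pair{m,\rho}\}$, so induction on names gives $\rho\fo^-_\Gamma x=x$.

\begin{lemma}\label{sharp}\
\begin{itemize}
\item[(i)] $\theta^\sharp(\vec x)$ implies $\theta(\vec x)$, and it holds iff some $e$ eventually realizes $\theta$ on the canonical names of $\vec x$.
\item[(ii)] $(\theta\to\theta')^\sharp$ implies $\theta^\sharp\to\theta'^\sharp$, and $(\forall x\,\theta)^\sharp$ implies $\forall x\,\theta^\sharp$.
\item[(iii)] Up to equivalence, $\sharp$ commutes with $\land$, $\lor$, $\exists$ and both bounded quantifiers.
\item[(iv)] If $\theta$ is positive bounded or a negation, then $\theta\biimp\theta^\sharp$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) is immediate. For (ii), and for moving $\sharp$ inwards in (iii), unfold the relevant clause in one sufficiently large frame and read off the truth conjuncts.

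To move $\sharp$ outwards through $\land$, $\lor$ and the existential quantifiers, use pairs of realizers and canonical names of witnesses. Now suppose $\forall u\in x\,\theta^\sharp(u)$. Strong Collection and Lemma \ref{frames} give a relation $\tau$ with domain $x$ such that eventually $e\fo\theta(\dot u)$ for all $\pair{u,e}\in\tau$. Then eventually $\mb{tab}_\tau\fo^-\forall u\in\dot x\,\theta$.

For (iv), true atomic formulas $\dot u\eps\dot x$ and $\dot x=\dot x$ are realized by $u$ and $\rho$, and (iii) does the rest for positive bounded formulas. If $\neg\psi$ is true, then nothing realizes $\psi$ at any condition, so $0\fo^-\neg\psi$.
\end{proof}

\subsection{Soundness}

\begin{lemma}\label{free}
Suppose $\czf\vdash\theta_1\land\dots\land\theta_n\to\theta$, where $n\geq0$. Let $d(\vec a)$ be obtained from $\vec a$ by a fixed composition of pairing and code formation. Suppose that in all frames, for all $\Gamma$ and all names, $a_1\fo_\Gamma\theta_1,\dots,a_n\fo_\Gamma\theta_n$ imply $d(\vec a)\fo^-_\Gamma\theta$. Then they imply $d(\vec a)\fo_\Gamma\theta$.
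\end{lemma}
\begin{proof}
If the $\theta_i(\vec x)$ are realized, then the $\theta_i^\sharp(\vec x^{\,\circ})$ hold. So $\theta(\vec x^{\,\circ})$ is true, and there are $e_i$ which eventually realize the $\theta_i$ on the canonical names of $\vec x^{\,\circ}$. The hypothesis, applied to these names, shows that $d(\vec e\,)$ witnesses $\theta^\sharp(\vec x^{\,\circ})$.
\end{proof}

\begin{lemma}\label{logic}
If $\theta$ follows from $\theta_1,\dots,\theta_n$ in the logic of $\mathcal L_0$, then there is a term $t$ such that in all frames, for all $\Gamma$ and all names, $a_1\fo_\Gamma\theta_1,\dots,a_n\fo_\Gamma\theta_n$ imply $t(\vec a)\fo_\Gamma\theta$.
\end{lemma}
\begin{proof}
Use induction on natural deductions and the usual term assignment. The introduction rules for $\to$ and the two universal quantifiers use abstraction. Those for $\land$, $\lor$ and bounded $\exists$ use pairing, and that for unbounded $\exists$ keeps the realizer. In each case Lemma \ref{abs} and persistence give $\fo^-$, and Lemma \ref{free} supplies the truth conjunct. For bounded $\forall$, note that $m\fo_{\Gamma\cup\Delta}u\eps x$ if $\pair{\Delta,m,u}\in x^*$.

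The elimination rules use application and projections, and $(\lambda a.t')t$ to pass the values of $t$ to $t'$. For bounded $\forall$, note that $\Gamma\ent\Delta$ implies $\Gamma\ent\Gamma\cup\Delta$. A case distinction on $i\in2$ is made by $\mb{tab}_\tau\,i\,\pair{\lambda a.t_0,\lambda a.t_1}$ with $\tau=\{\pair{0,\pi_0},\pair{1,\pi_1}\}$. Finally, no term realizes $\bot$.
\end{proof}

\begin{lemma}\label{pick}
$\Rf(C,a)$ implies $\Rf^\sharp(C,a)$.
\end{lemma}
\begin{proof}
The first conjunct is positive bounded. For the second, work in any frame with $a,C\in A$. Let $r$ be a name and let $k\fo_\Gamma\Hit(r,\dot a)$. Call an atom $k\cdot u\ev\pair{v,l}$ with $v\in u\in a$ \emph{good} if it follows from $\Gamma$ and $l\fo_\Gamma\dot v\eps r$. For each $u\in a$ there is a good atom, and every atom $k\cdot u\ev w$ in $R$ is good.

Suppose that $c\in C$ and that $X$ is a set of good atoms as in rule (6). Then $c\subseteq r^\circ$. For $v\in c$ we have $\mb{fil}_{a,k}v\fo_\Gamma\dot v\eps r$: rule (5) gives one correct value, and every value recorded in $R$ comes from a good atom, because $R$ is supported. Hence
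\[ \pair{c,\mb{fil}_{a,k}}\fo_\Gamma\exists c\in\dot C\,\forall v\in c\,(v\eps r). \]
Such $c$ and $X$ exist. To see this, collect good atoms for all $u\in a$. The set of their components $v$ hits $a$, so it includes some $c\in C$. Moreover, every value of $\mb{pick}_{a,C}$ at $k$ that is recorded in $R$ arises from such $c$ and $X$, again because $R$ is supported. Therefore
\[ \mb{pick}_{a,C}\fo^-\Hit(r,\dot a)\to\exists c\in\dot C\,\forall v\in c\,(v\eps r). \]
This implication is true of $r^\circ$, and the argument applies also to the canonical name of $r^\circ$ in large frames. So its truth conjunct holds, and $\lambda i.\mb{pick}_{a,C}$ realizes the second conjunct of $\Rf(\dot C,\dot a)$.
\end{proof}

\begin{theorem}[Soundness]\label{sound}
If $\czf\vdash\theta$, then $\czf\vdash\theta^\sharp$.
\end{theorem}
\begin{proof}
By Lemmas \ref{axioms}, \ref{sharp} and \ref{logic} it suffices to treat the axioms of $\czf_0$. (Inf) follows from Lemma \ref{sharp}(iii),(iv). For the other axioms we give terms that do not depend on the frame, the condition or the names. Abstraction and Lemma \ref{free} then take care of the outer implications and universal quantifiers. Truth conjuncts of true positive bounded formulas hold by Lemma \ref{sharp}(iv).

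\emph{(Eq).} The two sides have the same realizers.

\emph{(Un).} Let $z^\circ=\bigcup x^\circ$ and
\[ z^*=\{\pair{\Delta\cup\Delta',\pair{m,n},v}\mid\pair{\Delta,m,u}\in x^*,\ \pair{\Delta',n,v}\in u^*\}. \]
Then $\pair{\lambda m.\lambda n.\pair{m,n},\mb{id}}$ realizes the matrix.

\emph{Set Induction.} Let $a\fo_\Gamma\forall x\,(\forall y\in x\,\theta(y)\to\theta(x))$. By Lemma \ref{sharp} and Set Induction we have $\forall x\,\theta^\sharp(x)$. Let $g=\mb{rec}_b$ with $b=\lambda h.\lambda m.a0h$, so that $a0g\searrow X$ implies $gm\searrow X$ at every condition. Induction on the name $x$ gives $g\fo_\Gamma\forall y\in x\,\theta(y)$ and hence $a0g\fo_\Gamma\theta(x)$. Thus $g\fo^-_\Gamma\forall x\,\theta$, and Lemma \ref{free} applies.

\emph{Strong Collection.} Let $a\fo_\Gamma\forall u\in x\,\exists y\,\theta(u,y)$. By Strong Collection there is a set $S$ of tuples $\pair{\Delta,m,u,e,y}$, each with $\pair{\Delta,m,u}\in x^*$ and $e\fo_{\Gamma\cup\Delta}\theta(u,y)$, such that
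\[ am\searrow_{\Gamma\cup\Delta}\{e\mid\exists y\,\pair{\Delta,m,u,e,y}\in S\}\qquad\text{for all }\pair{\Delta,m,u}\in x^*. \]
Here we collect witnesses both for the existential half of $\Psi$ and for the values recorded in $R$. The truth conjunct gives $\forall u\in x^\circ\,\exists y\,\theta^\sharp$. Let $Z$ be obtained from this by Strong Collection. Letting the tuples range over $S$, put
\[ z=\bigl\langle Z\cup\{y^\circ\mid\pair{\Delta,m,u,e,y}\in S\},\ \{\pair{\Delta,\pair{m,e},y}\mid\pair{\Delta,m,u,e,y}\in S\}\bigr\rangle. \]
Then $\lambda m.(\lambda e.\pair{\pair{m,e},e})(am)$ realizes $\forall u\in x\,\exists y\in z\,\theta$, and $\mb{id}$ realizes $\forall y\in z\,\exists u\in x\,\theta$. The truth conjuncts hold by the choice of $Z$ and $S$ and Lemma \ref{sharp}(iii).

\emph{(Ref).} Let $a$ be a name and choose $C_0$ with $\Rf(C_0,a^\circ)$. Let $W$ be the set of tuples
\[ q=\pair{\Delta_q,m_q,u_q,\Delta'_q,n_q,v_q,l_q} \]
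with $\pair{\Delta_q,m_q,u_q}\in a^*$, $\pair{\Delta'_q,n_q,v_q}\in u_q^*$ and $l_q\in A$. A \emph{certificate} for $k\in A$ is a set $f\subseteq W$ such that for every $\pair{\Delta,m,u}\in a^*$:
\begin{itemize}
\item some $q\in f$ begins with $\Delta,m,u$;
\item for each atom $k\cdot m\ev w$ in $R$, some such $q\in f$ has $\pair{n_q,l_q}=w$.
\end{itemize}
The certificates for $k$ are the subsets of $W$ that hit a certain set of subsets of $W$. By (Ref) and Strong Collection there is therefore a set $F$ of pairs $\pair{k,f}$, with $f$ a certificate for $k$, such that every certificate for any $k\in A$ includes some $f$ with $\pair{k,f}\in F$. For $\pair{k,f}\in F$ and $d\in C_0$ define a condition and a name by
\begin{align*}
\Sigma_{k,f}&=\bigcup_{q\in f}\Bigl(\Delta_q\Rightarrow\bigl(\Delta'_q\cup\{\pair{\emptyset,\ k\cdot m_q\ev\pair{n_q,l_q}}\}\bigr)\Bigr),\\
c_{f,d}&=\bigl\langle d\cup\{v_q^\circ\mid q\in f\},\ \{\pair{\Delta_q,l_q,v_q}\mid q\in f\}\bigr\rangle.
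\end{align*}
Let $C^*$ consist of all the triples $\pair{\Sigma_{k,f},k,c_{f,d}}$, and let $C^\circ$ consist of the elements of $C_0$ and all the $c_{f,d}^\circ$. Then $\Rf(C^\circ,a^\circ)$ is true, so $\Rf^\sharp(C^\circ,a^\circ)$ holds by Lemma \ref{pick}. Together with Lemma \ref{sharp}, this gives the truth conjuncts of all unbounded formulas below.

Lemma \ref{cut} and the definition of a certificate give $k\fo_{\Sigma_{k,f}}\Hit(c_{f,d},a)$. So $\mb{id}$ realizes $\forall c\in C\,\Hit(c,a)$.

Next let $k\fo_\Gamma\Hit(r,a)$, for any $\Gamma$ and $r$. By Strong Collection there is a certificate $f$ for $k$ such that, for all $q\in f$,
\[ \Gamma\cup\Delta_q\ent\Delta'_q,\qquad\Gamma\cup\Delta_q\ent(k\cdot m_q\ev\pair{n_q,l_q}),\qquad l_q\fo_{\Gamma\cup\Delta_q}v_q\eps r. \]
(Recall that the atoms in $R$ are derivable.) Shrinking $f$, we may assume $\pair{k,f}\in F$. Choose $d\in C_0$ with $d\subseteq r^\circ$. Then $\Gamma\ent\Sigma_{k,f}$, so $k\fo_\Gamma c_{f,d}\eps C$. Also $c_{f,d}^\circ\subseteq r^\circ$ and $\mb{id}\fo_\Gamma\forall v\in c_{f,d}\,(v\eps r)$. Hence $\pair{\mb{id},\lambda i.\lambda k.\pair{k,\mb{id}}}$ realizes $\Rf(C,a)$.
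\end{proof}

\section{A quantifier over large subsets}\label{quant}

In this section $K(v)$ and $\theta(z)$ are formulas of set theory, and $z$ is not free in $K$. Under $\fo$, all parameters other than $z$ are replaced by their canonical names.

\begin{definition}
Let $\tau$ be a set of pairs. In a given frame, a name $z$ is \emph{$\tau$-large} if $\mb{id}\fo\forall v\in z\,K(v)$ and $\pair{\emptyset,m,\dot v}\in z^*$ for all $\pair{v,m}\in\tau$. The formula $\Q z\subseteq K\ \theta(z)$ says that there are $\tau$ and $e$ such that eventually
\begin{itemize}
\item $m\fo K(\dot v)$ for all $\pair{v,m}\in\tau$, and
\item $e0\fo\theta(z)$ for all $\tau$-large names $z$.
\end{itemize}
\end{definition}

This is again a formula of set theory, so the construction can be iterated. Its free variables are the parameters of $K$ and $\theta$.

\begin{theorem}\label{Q}
Write $\Q\theta$ for $\Q z\subseteq K\ \theta$. Let $y$ be a variable other than $z$, and let $u$ be different from $z$ and from the parameters of $K$.
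\begin{itemize}
\item[(Q1)] If $\czf\vdash z\subseteq K\land\theta_1\land\dots\land\theta_n\to\theta$, where $n\ge0$, then $\czf\vdash\Q\theta_1\land\dots\land\Q\theta_n\to\Q\theta$.
\end{itemize}
Moreover, $\czf$ proves:
\begin{itemize}
\item[(Q2)] $\Q\theta\biimp\theta^\sharp$, if $z$ is not free in $\theta$;
\item[(Q3)] $K^\sharp(y)\to\Q(y\in z)$;
\item[(Q4)] $\Q\,\forall u\in y\,\theta\biimp\forall u\in y\,\Q\theta$ \ and \ $\Q\,\exists u\in y\,\theta\biimp\exists u\in y\,\Q\theta$;
\item[(Q5)] $\Q\theta\to\AL z\subseteq K^\sharp\ \theta$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $\tau,e$ witness $\Q\theta$. Then $\dom\tau\subseteq K^\sharp$. For any set $Z$ with $\dom\tau\subseteq Z\subseteq K^\sharp$, the name
\[ z_Z=\pair{Z,\{\pair{\emptyset,m,\dot v}\mid\pair{v,m}\in\tau\}} \]
is eventually $\tau$-large by Lemma \ref{sharp}(iii), and so $\theta^\sharp(Z)$ holds. This proves (Q5) and one direction of (Q2). For the other direction take $\tau=\emptyset$ and $\mb k_e$, where $e$ eventually realizes $\theta$.

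(Q1) Let $\tau_i,e_i$ witness $\Q\theta_i$, and let $\tau$ be the union of the $\tau_i$. By Theorem \ref{sound}, some $d$ eventually realizes the universal closure of the given implication. For $\tau$-large $z$ the conjuncts of its antecedent are realized by $\mb{id},e_10,\dots,e_n0$. So a fixed term $t$, built from these and $d$, realizes $\theta(z)$. Take $e=\lambda i.t$.

(Q3) If $m$ eventually realizes $K(\dot y)$, take $\tau=\{\pair{y,m}\}$ and $e=\mb k_{\pair{m,\rho}}$.

(Q4) By (Q2) and Lemma \ref{sharp}(iv), $u\in y$ implies $\Q(u\in y)$. With (Q1) this gives the forward implication for $\forall$ and the backward implication for $\exists$.

Assume $\forall u\in y\,\Q\theta$. Collect witnesses and frames for all $u\in y$, and let $\tau$ be the union of the sets of pairs so collected. By Lemma \ref{frames} we obtain a relation $\sigma$ with domain $y$ such that eventually $e0\fo\theta(\dot u,z)$ for all $\pair{u,e}\in\sigma$ and all $\tau$-large $z$. For such $z$ we have $\forall u\in y\,\theta^\sharp(u,z^\circ)$, so $d=\lambda u.\mb{tab}_\sigma u0$ realizes $\forall u\in\dot y\,\theta$. Thus $\tau,\mb k_d$ witness $\Q\,\forall u\in y\,\theta$.

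Finally, let $\tau,e$ witness $\Q\,\exists u\in y\,\theta$. Apply the existential half of $\Psi$ to the single name $z_{\dom\tau}$ in one large frame. This gives a derivable atom $e\cdot0\ev\pair{u,e'}$ with $u\in y$. By Lemma \ref{frames} this atom eventually lies in $R$. The universal half of $\Psi$ now shows that eventually $\pair{u,e'}\fo\exists u\in\dot y\,\theta(u,z)$ for \emph{all} $\tau$-large $z$. The only triple in $\dot y^*$ with middle entry $u$ is $\pair{\emptyset,u,\dot u}$, so $e'\fo\theta(\dot u,z)$. Thus $\tau,\mb k_{e'}$ witness $\Q\theta(u)$.
\end{proof}

\section{Constants for large subsets}\label{const}

Fix a negated formula $B\equiv\neg\psi(\vec p\,)$, whose parameters $\vec p$ we treat as constants.

\begin{definition}\label{system}
A \emph{system} consists of a linearly ordered set $\mathcal Z$ of new constants and a formula $K_z(v)$ for each $z\in\mathcal Z$. This formula may contain $\vec p$ and constants from $\mathcal Z$, including constants above $z$. We place $\vec p$ below all of $\mathcal Z$. Let $D(z)\subseteq\mathcal Z$ be the least set which contains the new constants of $K_z$, and those of $K_{z'}$ for each $z'\in D(z)$. We require that $D(z)$ be finite and that $z\notin D(z)$.

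The \emph{theory} $\Theta$ of the system is the least set of sentences which contains $B$, is closed under consequence in $\czf$, and satisfies the following for all $z\in\mathcal Z$:
\begin{itemize}
\item[(G1)] $\Theta$ contains $z\subseteq K_z$;
\item[(G2)] if $y<z$ and $\Theta$ contains $K_z(y)$, then it contains $y\in z$;
\item[(G3)] if $a<z$ and $\Theta$ contains $\forall u\in a\,\exists v\in u\,K_z(v)$, then it contains $\Hit(z,a)$;
\item[(G4)] if all constants of $K_z$ and $\eta(w)$ are below $z$, and $\Theta$ contains $\AL w\subseteq K_z\ \eta(w)$, then it contains $\eta(z)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{elim}
If $\chi\in\Theta$, then there are $z_1<\dots<z_n$, including the new constants of $\chi$, and formulas $K_i(v,\vec p,z_1,\dots,z_{i-1})$ such that, with constants read as variables,
\[ \czf\vdash B\to\AL z_1\subseteq K_1\cdots\AL z_n\subseteq K_n\ \chi. \]
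\end{theorem}
\begin{proof}
Fix a finite derivation of $\chi$ by the clauses of Definition \ref{system}. Let $z_1<\dots<z_n$ include all its new constants and be closed under $D$.

We define formulas $L_j(v)$ and quantifiers $\Q_j=(\Q z_j\subseteq L_j)$ by recursion on the size of $D(z_j)$:
\[ L_j(v):\equiv P_{j+1}\cdots P_n\,K_{z_j}(v),\qquad\text{where }P_i\theta:\equiv\begin{cases}\Q_i\theta&\text{if }z_i\in D(z_j),\\ \theta^\sharp&\text{otherwise.}\end{cases} \]
This is legitimate, since $z_i\in D(z_j)$ implies $D(z_i)\subsetneq D(z_j)$. We claim that the $z$'s free in $L_j$ lie in $D(z_j)\cap\{z_1,\dots,z_{j-1}\}$. Assume this for all $L_i$ with $z_i\in D(z_j)$. Downward induction on $i\geq j$ shows that the $z$'s free in $P_{i+1}\cdots P_nK_{z_j}$ lie in $D(z_j)\cap\{z_1,\dots,z_i\}$. As $z_j\notin D(z_j)$, the claim follows.

Write $\Q_{\ge j}$ for $\Q_j\cdots\Q_n$, and define $\Q_{>j}$ and $\Q_{<j}$ similarly. By (Q1), each of these strings preserves provable implications and finite conjunctions. If $z_i\notin D(z_j)$, then $z_i$ is not free in the formula to which $P_i$ is applied. Hence (Q1) and (Q2) give, provably in $\czf$,
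\begin{equation}\label{L}
L_j(v)\biimp\Q_{>j}K_{z_j}(v).
\end{equation}
Likewise, on formulas in which none of its variables is free, a string of $\Q$'s is equivalent to an iterate of $\sharp$. On such formulas it therefore commutes with $\exists$ and fixes negations and positive bounded formulas, by Lemma \ref{sharp} and Theorem \ref{sound}. Now $\Q_{\ge j}K_{z_j}(v)$ is equivalent to $L_j^\sharp(v)$ by \eqref{L} and (Q2), and $\Q_j(v\in z_j)$ is equivalent to $\Q_{\ge j}(v\in z_j)$. So (Q3) gives
\begin{equation}\label{large}
\Q_{\ge j}K_{z_j}(v)\to\Q_{\ge j}(v\in z_j).
\end{equation}

We show that $\czf\vdash B\to\Q_{\ge1}\theta$ for each sentence $\theta$ of the derivation. The remarks above cover $B$ itself and consequence in $\czf$. For the other clauses let $z=z_j$. It suffices to derive in $\czf$ the conclusion prefixed by $\Q_{\ge j}$ from the premise prefixed by $\Q_{\ge j}$, because $\Q_{<j}$ can then be applied by (Q1).

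(G1) By (Q1) we have $\Q_j\,\forall v\in z\,L_j(v)$. By \eqref{L} and (Q4), this is equivalent to $\Q_{\ge j}(z\subseteq K_z)$.

(G2) This is an instance of \eqref{large}.

(G3) Move $\Q_{\ge j}$ inside both bounded quantifiers by (Q4), apply \eqref{large}, and move it out again.

(G4) The premise is $\exists y\,(y\subseteq K_z\land\mu(y))$, where $\mu(y)$ is $\forall w\,(y\subseteq w\land w\subseteq K_z\to\eta(w))$. It contains none of $z_j,\dots,z_n$. So there is $y$ with $\Q_{\ge j}(y\subseteq K_z)$ and $\Q_{\ge j}\mu(y)$. By (Q4) and \eqref{large} we get $\Q_{\ge j}(y\subseteq z)$. Together with the case (G1), this yields $\Q_{\ge j}\eta(z)$ by (Q1).

Thus $\czf\vdash B\to\Q_1\cdots\Q_n\chi$. Since $\AL$ is monotone, $n$ applications of (Q5) finish the proof, with $K_i=L_i^\sharp$.
\end{proof}

\section{Witnessing terms}\label{terms}

We now construct a system whose theory witnesses all existential consequences of $B$ in $\czf$. This section takes place in the ordinary classical metatheory. Here $km$ denotes Kleene application, and $\pair{\cdot,\cdot}$ is a recursive bijection $\omega^2\to\omega$ with projections $(\cdot)_0$ and $(\cdot)_1$. Syntactic objects are identified with their numerical codes.

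\subsection{The system}
\emph{Set terms} are generated from $\vec p$, $\bar\omega$ and $\bar n$, for $n\in\omega$, by forming
\[ \mathrm{un}(x),\qquad\mathrm{coll}(\theta,x,k),\qquad\mathrm{tr}(a,r,k),\qquad\mathrm{ref}(a). \]
Here $x,a,r$ are set terms, $k\in\omega$, and $\theta(u,y)$ is an $\mathcal L_0$-formula with set terms as parameters.

\begin{definition}
We define in ordinal stages the \emph{grounded} set terms $t$, each with a set $I_0(t)\subseteq\omega$ of indices and with \emph{elements} $t[m]$, $m\in I_0(t)$. Say that $k$ \emph{fits} $a$ if $(km)_0\in I_0(a[m])$ whenever $m\in I_0(a)$ and $km{\downarrow}$.
\begin{itemize}
\item The $p_i$ have no indices. Further, $I_0(\bar n)=n$ and $I_0(\bar\omega)=\omega$, and in both cases the element with index $m$ is $\bar m$.
\item $\mathrm{un}(x)$ requires $x$ to be grounded. Its indices are the $\pair{m,n}$ with $m\in I_0(x)$ and $n\in I_0(x[m])$, and the corresponding element is $x[m][n]$.
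\item $\mathrm{coll}(\theta,x,k)$ requires $x$ and the parameters of $\theta$ to be grounded. Its indices are the $m\in I_0(x)$ with $km{\downarrow}$, and the corresponding element is $(km)_0$.
\item $\mathrm{tr}(a,r,k)$ requires $a$ to be grounded and $k$ to fit $a$. Nothing is required of $r$. Its indices are the $m\in I_0(a)$ with $km{\downarrow}$, and the corresponding element is $a[m][(km)_0]$.
\item $\mathrm{ref}(a)$ requires $a$ to be grounded. Its indices are the $\pair{r,k}$ such that $r$ is a set term and $k$ fits $a$, and the corresponding element is $\mathrm{tr}(a,r,k)$.
\end{itemize}
A term becomes grounded at the first stage at which its requirements are met by terms of earlier stages and all its elements are grounded terms of earlier stages.
\end{definition}

If $a$ is grounded, then so are $\mathrm{un}(a)$, all $\mathrm{tr}(a,r,k)$ with $k$ fitting $a$, and hence $\mathrm{ref}(a)$. By the recursion theorem, $(t,m)\mapsto t[m]$ is the restriction of a partial recursive function.

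Let $\mathcal Z$ be the set of grounded terms other than $\vec p$, ordered first by stage and then by code. Let $K_{\bar n}$ and $K_{\bar\omega}$ be formulas without constants which define the classes $n$ and $\omega$. Put
\begin{align*}
K_{\mathrm{un}(x)}(v)&:\equiv\exists u\in x\,(v\in u),&K_{\mathrm{coll}(\theta,x,k)}(v)&:\equiv\exists u\in x\,\theta(u,v),\\
K_{\mathrm{ref}(a)}(v)&:\equiv\Hit(v,a),&K_{\mathrm{tr}(a,r,k)}(v)&:\equiv v\in r,
\end{align*}
except that the last formula is $\bot$ if $r$ is not grounded. The constants of $K_z$ are proper subterms of $z$, so this is a system. Let $\Theta$ be its theory.

By (G4), $\Theta$ proves that $\bar n$, $\bar\omega$ and $\mathrm{un}(x)$ are $n$, $\omega$ and $\bigcup x$, and it contains $\Rf(\mathrm{ref}(a),a)$. Also by (G4), if $z=\mathrm{coll}(\theta,x,k)$ is grounded and $\Theta$ contains $\forall u\in x\,\exists y\,\theta$, then $\Theta$ contains
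\begin{equation}\label{coll}
\forall u\in x\,\exists y\in z\,\theta\ \land\ \forall y\in z\,\exists u\in x\,\theta.
\end{equation}

\begin{definition}
By recursion on stages, let $I_1(t)$ consist of those $j\in I_0(t)$ for which $\Theta$ contains $t[j]\in t$ and, in addition:
\begin{itemize}
\item if $t=\mathrm{un}(x)$ and $j=\pair{m,n}$, then $m\in I_1(x)$ and $n\in I_1(x[m])$;
\item if $t=\mathrm{coll}(\theta,x,k)$ or $t=\mathrm{tr}(x,r,k)$, then $j\in I_1(x)$;
\item if $t=\mathrm{ref}(a)$ and $j=\pair{r,k}$, then $m\in I_1(t[j])$ and $(km)_0\in I_1(a[m])$ for all $m\in I_1(a)$.
\end{itemize}
\end{definition}

\subsection{Realizability with provability}
We define relations $e\rr0\theta$ and $e\rr1\theta$ for $e\in\omega$ and $\mathcal L_0$-sentences $\theta$ with grounded parameters. The first ensures that computed terms are grounded. The second ensures termination and provability. For a possibly undefined expression $t$, let $t\rr0\theta$ mean that the value of $t$ realizes $\theta$ \emph{if} $t$ is defined. Let $t\rr1\theta$ mean that $t$ \emph{is} defined and its value realizes $\theta$. Nothing realizes $\bot$. The other clauses are as follows, with the proviso that $e\rr1\theta$ always requires in addition that $\theta\in\Theta$ and $e\rr0\theta$.
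\begin{align*}
e&\rr i u\eps x&&\text{iff}&&e\in I_i(x)\text{ and $x[e]$ is the term }u,\\
e&\rr i x=y&&\text{iff}&&e\rr i\text{the right side of (Eq)},\\
e&\rr i\theta_0\land\theta_1&&\text{iff}&&(e)_0\rr i\theta_0\text{ and }(e)_1\rr i\theta_1,\\
e&\rr i\theta_0\lor\theta_1&&\text{iff}&&(e)_0<2\text{ and }(e)_1\rr i\theta_{(e)_0},\\
e&\rr i\theta\to\theta'&&\text{iff}&&ek\rr i\theta'\text{ whenever }k\rr i\theta,\\
e&\rr i\forall u\in x\,\theta&&\text{iff}&&em\rr i\theta(x[m])\text{ for all }m\in I_i(x),\\
e&\rr i\exists u\in x\,\theta&&\text{iff}&&(e)_0\in I_i(x)\text{ and }(e)_1\rr i\theta(x[(e)_0]),\\
e&\rr i\forall x\,\theta&&\text{iff}&&ex\rr i\theta(x)\text{ for all grounded }x,\\
e&\rr i\exists x\,\theta&&\text{iff}&&(e)_0\text{ is grounded and }(e)_1\rr i\theta((e)_0).
\end{align*}
The clause for equality is a recursion on the stage of $x$.

\begin{lemma}\label{slash}
If $\czf_0\vdash\theta(\vec x)$ and the terms $\vec t$ are grounded, then $e\rr1\theta(\vec t\,)$ for some $e$.
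\end{lemma}
\begin{proof}
To each logical deduction assign the usual partial recursive function of the values of its free variables and the realizers of its assumptions. The rules for bounded quantifiers use the computability of $x[m]$. For $\bot$-elimination keep the expression of the premise: if it realizes $\bot$ in the sense of $\rr0$, it is undefined, and so it realizes everything. Induction on deductions shows that this function is correct for $\rr0$. A second induction shows that the same function is correct for $\rr1$. Here the proviso holds by the first induction and the deductive closure of $\Theta$.

In the same way we give for each axiom one program that works for $i=0$ and for $i=1$. Recall that all axioms belong to $\Theta$.

\emph{(Eq).} The identity realizes both directions.

\emph{Set Induction.} Given $k\rr i\forall x\,(\forall y\in x\,\theta(y)\to\theta(x))$, the recursion theorem provides $g$ with $gx\simeq kx(\lambda m.g(x[m]))$. If $i=1$, then $\forall x\,\theta\in\Theta$. Induction on the stage of $x$ gives $gx\rr i\theta(x)$.

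\emph{(Inf).} The witness is $\bar\omega$. Reflexivity of $=$ follows from the two axioms already treated, so realizers of $\bar m=\bar m$ are computable from $m$. The sets $I_0$ and $I_1$ agree on $\bar\omega$ and on each $\bar n$, and $\Theta$ identifies these terms correctly. So $\mathrm{Inf}(\bar\omega)$ is realized by computing successors and predecessors and comparing numbers.

\emph{(Un).} The witness is $\mathrm{un}(x)$, and $\pair{\lambda m.\lambda n.\pair{m,n},\lambda j.j}$ realizes the matrix.

\emph{Strong Collection.} Let $k\rr i\forall u\in x\,\exists y\,\theta$. As $k$ is in any case an $\rr0$-realizer, $z=\mathrm{coll}(\theta,x,k)$ is grounded. Suppose $i=1$. Then $\Theta$ contains \eqref{coll}. For $m\in I_1(x)$ we have $km{\downarrow}$, and $\Theta$ contains $x[m]\in x$ and $\theta(x[m],z[m])$. Since $z[m]<z$, it contains $z[m]\in z$ by (G2). Thus $I_1(z)=I_1(x)$. For both values of $i$ it follows that $\lambda m.\pair{m,(km)_1}$ realizes each conjunct of \eqref{coll}.

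\emph{(Ref).} The witness is $C=\mathrm{ref}(a)$. If $\pair{r,k}\in I_i(C)$, then
\[ \lambda m.\pair{(km)_0,m}\rr i\Hit(\mathrm{tr}(a,r,k),a) \]
by the definition of $I_i(C)$. For $i=1$, this sentence lies in $\Theta$ by (G1) for $C$. This gives a realizer of the first conjunct of $\Rf(C,a)$.

For the second conjunct, let $r$ be grounded and $k\rr i\Hit(r,a)$. Then $k$ fits $a$, so $c=\mathrm{tr}(a,r,k)$ is grounded and $\pair{r,k}\in I_0(C)$. Suppose $i=1$. Since $a<c<C$, the theory $\Theta$ contains $c\subseteq r$ by (G1), $\Hit(c,a)$ by (G3), and $c\in C$ by (G2). For $m\in I_1(a)$ we have $km{\downarrow}$ and $(km)_0\in I_1(a[m])$, and $\Theta$ contains $c[m]\in r$. Since $c[m]<c$, it contains $c[m]\in c$ by (G2). Thus $I_1(c)=I_1(a)$ and $\pair{r,k}\in I_1(C)$. For both values of $i$ we conclude that
\[ \pair{\pair{r,k},\lambda m.(km)_1}\rr i\exists c\in C\,\forall v\in c\,(v\eps r).\qedhere \]
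\end{proof}

\begin{theorem}\label{term}
If $\czf\vdash B\to\exists y\,\vp(y,\vec p\,)$, then $\vp(t,\vec p\,)\in\Theta$ for some grounded $t$.
\end{theorem}
\begin{proof}
We may assume that $\Theta$ is consistent. Let $e$ be an index of the nowhere defined function. Then $e\rr0\neg\psi$. Also $e\rr1\neg\psi$, because $\neg\psi\in\Theta$ and so nothing realizes $\psi$ in the sense of $\rr1$. By Lemmas \ref{axioms} and \ref{slash} there is $e'\rr1\exists y\,\vp$. Take $t=(e')_0$.
\end{proof}

\section{Admissible rules}\label{rules}

All formulas in this section may contain parameters $\vec p$.

\subsection{Uniformity}

\begin{theorem}\label{unif}
$\czf$ is closed under
\[ \frac{\exists b\,(\delta(b)\land\forall x\,\exists y\in b\,\vp(x,y))}{\exists b\,(\delta(b)\land\exists y\in b\,\forall x\,\vp(x,y))}. \]
\end{theorem}
\begin{proof}
Argue in $\czf$. By Theorem \ref{sound} and Lemma \ref{sharp} there are $b$ with $\delta(b)$ and $e$ which eventually realizes $\forall x\,\exists y\in\dot b\,\vp$. The name $\pair{\emptyset,\emptyset}$ yields a derivable atom $e\cdot0\ev\pair{y,e'}$ with $y\in b$. In a large frame which records this atom, $e'\fo\vp(\pair{x,\emptyset},\dot y)$ for every set $x$. Hence $\forall x\,\vp(x,y)$.
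\end{proof}

\subsection{Witnesses from large subsets}

\begin{theorem}\label{witness}
If $\czf\vdash\neg\psi\to\exists y\,\vp(y)$, then there are formulas $K_i(v,\vec p,z_1,\dots,z_{i-1})$ such that
\[ \czf\vdash\neg\psi\to\AL z_1\subseteq K_1\cdots\AL z_n\subseteq K_n\ \vp(z_n). \]
\end{theorem}
\begin{proof}
Theorems \ref{term} and \ref{elim} give such a statement with matrix $\vp(t)$, where $t$ is one of the $z_i$ or a parameter. Now $\vp(t)$ is equivalent to $\AL z\subseteq t\ \vp(z)$, so it suffices to append one more quantifier.
\end{proof}

\subsection{Independence of premise}
Let $B\equiv\neg\psi$, with its parameters treated as constants, and put
\[ j\theta:\equiv\exists t\,\bigl((B\to0\in t)\land(0\in t\to\theta)\bigr). \]
Let $\theta^j$ be obtained from $\theta$ by prefixing $j$ to $\bot$ and to all atomic, disjunctive and existential subformulas. Bounded quantifiers are now treated as abbreviations.

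\begin{lemma}\label{nucleus}\
\begin{itemize}
\item[(i)] $\czf\vdash B\to(\theta^j\biimp\theta)$.
\item[(ii)] If $\czf\vdash B\to\theta$, then $\czf\vdash\theta^j$.
\item[(iii)] $\czf\vdash(\AL z\subseteq K\ \theta)^j\to\exists z\,\theta^j$.
\end{itemize}
\end{lemma}
\begin{proof}
Clearly $\theta\to j\theta$ and $j\theta\to(B\to\theta)$, and (i) follows. Also $(\theta\to\theta')\to(j\theta\to j\theta')$. If $t$ witnesses $jj\theta$, then Strong Collection over $t\cap\{0\}$ gives a set of witnesses for $j\theta$ which is inhabited if $0\in t$. Its union witnesses $j\theta$. So $j$ is a nucleus. The usual inductions then show that $j(\theta^j)\to\theta^j$ and that the translation preserves intuitionistic deductions. In particular, $(\forall u\in x\,\theta)^j$ is equivalent to $\forall u\in x\,\theta^j$.

For bounded $\theta$, the set $\{i\in1\mid\theta\}$ shows that $j\theta\biimp(B\to\theta)$. By induction on bounded $\theta$ it follows that $\theta^j\biimp(B\to\theta)$. Hence a formula which consists of a string of quantifiers followed by a bounded matrix implies its own translation. Up to logical equivalence, the equality axioms, (Eq), (Un), (Inf) and (Ref) have this form. Set Induction translates into Set Induction.

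For Strong Collection, assume $\forall u\in x\,j\exists y\,\theta^j$. Collect a relation $Y$ with domain $x$ such that $t$ witnesses $j\exists y\,\theta^j(u,y)$ for each $\pair{u,t}\in Y$. The set
\[ \{i\in1\mid\forall u\in x\,\exists t\,(\pair{u,t}\in Y\land0\in t)\} \]
exists by Bounded Separation and witnesses $j\,\forall u\in x\,\exists y\,\theta^j$. Strong Collection for $\theta^j$, applied under $j$, now gives the translated conclusion. By Lemma \ref{axioms}, all theorems of $\czf$ translate into theorems.

By (i), $\psi^j$ implies $\neg B$, which is equivalent to $j\bot$. So $\czf\vdash B^j$, and (ii) follows.

For (iii), let $t$ witness the outermost $j$. Strong Collection over $t\cap\{0\}$ gives a set $Y$, inhabited if $0\in t$, such that each $y\in Y$ satisfies
\[ y\subseteq K^j\ \land\ \forall z\,(y\subseteq z\land z\subseteq K^j\to\theta^j(z)). \]
Let $z=\bigcup Y$. Then $z\subseteq K^j$, and so $0\in t$ implies $\theta^j(z)$. Hence $j(\theta^j(z))$, and therefore $\theta^j(z)$.
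\end{proof}

\begin{theorem}[independence of premise rule]\label{premise}
For all $\psi$ and $\vp$, with $y$ not free in $\psi$, $\czf$ is closed under
\[ \frac{\neg\psi\to\exists y\,\vp(y)}{\exists y\,(\neg\psi\to\vp(y))}. \]
\end{theorem}
\begin{proof}
Suppose that $\czf$ proves the premise. By Theorem \ref{witness} and Lemma \ref{nucleus}(ii),
\[ \czf\vdash\bigl(\AL z_1\subseteq K_1\cdots\AL z_n\subseteq K_n\ \vp(z_n)\bigr)^j. \]
Applying Lemma \ref{nucleus}(iii) $n$ times gives $\czf\vdash\exists y\,\vp^j(y)$. By Lemma \ref{nucleus}(i), $\czf\vdash\exists y\,(\neg\psi\to\vp(y))$.
\end{proof}

\end{document}
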